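\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\per}{{\rm per}}
\newcommand{\unif}{{\rm unif}}
\newcommand{\tr}{{\rm Tr}\,}
\newcommand{\dist}{{\rm d}}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\norm}[1]{\left\| #1\right\|}
\newcommand{\step}[2]{\medskip\noindent Step #1. \textit{#2}}

\title[Localization in self-consistent crystals]{Anderson localization in the reduced Hartree-Fock model for crystals with Bernoulli defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
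We study the ground state of an insulating crystal in which each cell carries, independently and with probability $p$, a weak charged defect. The electrons are described by the reduced Hartree-Fock model with Yukawa interaction, in dimension $d\le 3$. When the screening length is large enough, we prove that the self-consistent Hamiltonian displays Anderson localization and strong dynamical localization in the tails which the defects create at the band edges. The interaction is not assumed to be weak, and nothing is assumed about the shape of the bands. The main step is a maximum principle for the dielectric response of the disordered crystal: after screening by the electrons, the potential of a large block of defects has a constant sign and decays no faster than exponentially. This bound replaces unique continuation in the multiscale analysis.
\end{abstract}

\maketitle

\section{Introduction}

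Impurities smear each band edge of an insulator into a tail, and the states in this tail are expected to be trapped. This is Anderson localization. Its mathematical theory is mostly concerned with independent electrons in a given random potential. In a real material, only the nuclei are given. The potential is produced by the nuclei and the electrons together, and the electrons move so as to screen the disorder.

\medskip

Our purpose is to prove localization in a model that includes this effect. We use the reduced Hartree-Fock (rHF) model for disordered crystals, which Canc\`es, Lahbabi and Lewin~\cite{CLL} introduced with localization as one of their motivations. Let $d\in\{1,2,3\}$, and let $s_d$ be the measure of the unit sphere of $\R^d$. For a nuclear density $\nu_{\rm nuc}$, the density matrix $\gamma$ of the electronic ground state solves
\begin{equation}\label{eq:SCF}
\left\{\begin{array}{l}
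\gamma=\one\left(-\frac12\Delta+V\le\epsilon_F\right)\\[0.2cm]
-\Delta V+m^2V=s_d\,(\rho_\gamma-\nu_{\rm nuc}).
\end{array}\right.
\end{equation}
Here $\rho_\gamma(x)=\gamma(x,x)$, $\epsilon_F$ is the Fermi level and $1/m$ is the screening length of the Yukawa interaction. We consider the Anderson-Bernoulli distribution
\begin{equation}\label{eq:nuclei}
\nu_{\rm nuc}=\nu_\per+\lambda\sum_{k\in\Z^d}\omega_k\,\chi(\cdot-k),
\end{equation}
where $\nu_\per$ describes a periodic insulator and the $\omega_k$ are independent Bernoulli variables of parameter $p$.

This model was studied by Lahbabi~\cite{Lah}. For small $\lambda$, she solved~\eqref{eq:SCF}, proved that the potential depends on distant defects only weakly, and expanded the density of states in powers of $p$. The nature of the spectrum was not determined; it was explored numerically in one dimension in~\cite{these}.

We show that, for small $m$ and small $\lambda$, the spectrum is localized near the edges of the gaps. More precisely, let $\overline H$ be the Hamiltonian of the periodic crystal obtained by averaging~\eqref{eq:nuclei}. The random Hamiltonian has tails of length of order $|\lambda|$ outside the bands of $\overline H$. We prove localization in the whole of these tails, except for a layer of width $|\lambda|^{1+\alpha}$ next to the bands, where $\alpha>0$. This applies in particular to the top of the valence band and to the bottom of the conduction band.

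\medskip

The closest earlier results concern lattice models. Ducatez~\cite{Duc} proved localization for the discrete Hartree-Fock model with a gap at the Fermi level. Matos and Schenker~\cite{MS} treated the Hubbard model in the Hartree-Fock approximation at positive temperature; see also~\cite{Mat}. In these works the interaction is weak and the single-site law has a regular density. The self-consistent field is then a small correction to an external random potential, which provides the Wegner estimate. Neither feature is present here. Screening modifies the potential at leading order, and one cannot average over a Bernoulli variable.

For \emph{linear} Bernoulli models in the continuum and $d\ge2$, localization is due to Bourgain and Kenig~\cite{BK}; see also~\cite{GK}, and~\cite{DS,LZ} for the lattice. The proof requires a single-site potential of one sign, and it uses quantitative unique continuation. In our case the potential of a defect depends on all the other defects. It solves a nonlocal equation whose kernel has no definite sign, and it has an exponential tail. This tail cannot be neglected, because unique continuation only bounds an eigenfunction from below by $\exp(-Cr^{4/3}\log r)$ at distance $r$.

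We show that the tail has a sign. The dielectric operator of the crystal is close, at large scales, to a second order elliptic operator; its coefficient is the macroscopic permittivity, identified in the rHF model by Canc\`es and Lewin~\cite{CL}. We quantify this by a Bloch analysis of the kind used by Birman and Suslina~\cite{BS}. We then transfer Harnack's inequality from the limiting operator, in the spirit of~\cite{AL}. The outcome is a positive lower bound, valid up to infinity and for every configuration, on the screened potential of a block of defects.

With this bound the tail becomes useful. The idea that an exponential tail can replace unique continuation, with Sperner's lemma applied at successive distances, is due to Bourgain~\cite{Bou}, for a linear lattice model. The regularizing effect of infinite range potentials was also stressed by Chulaevsky~\cite{Chu}. Our induction follows the scheme of~\cite{FS,vDK}, and we adapt the free sites and the elimination of the energy from~\cite{BK,GK}. The initial estimate is a weak disorder Lifshitz tail bound, as in~\cite{Klo}. We derive it from a random matrix inequality; such inequalities were applied to weak disorder in~\cite{BDH}. No existing theorem covers our nonlinear dependence on the disorder, so we give the multiscale analysis in full.

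Our method needs charged defects and a large but finite screening length. It gives no information on the Coulomb case $m=0$, nor on the interior of the bands.

\medskip

The main results are stated in Section~\ref{sec:main}. Section~\ref{sec:response} is devoted to the dielectric response and to the maximum principle. In Section~\ref{sec:ground} we deduce the properties of the self-consistent potential and locate the band tails. The multiscale analysis is started in Section~\ref{sec:initial} and completed in Section~\ref{sec:MSA}. Localization is proved in Section~\ref{sec:loc}.

\section{Statement of the main results}\label{sec:main}

\subsection{The rHF model for crystals with Bernoulli defects}

We use the norm $|x|=\max_i|x_i|$ and the unit cell $\Gamma=[-1/2,1/2)^d$. For $x,y\in\Z^d$ and $r\ge0$ we set
$$
\Lambda_r(x)=\{k\in\Z^d,\ |k-x|\le r\},\qquad \norm{\psi}_y=\norm{\psi}_{L^2(\Gamma+y)}.
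$$
When $r$ is an integer, $Q_r(x)$ is the open cube of center $x$ and side $2r+1$. We omit the center when it is $0$. The space $L^2_\unif$ consists of the functions with $\sup_y\norm{\psi}_y<\infty$, and $\Sch_q$ is the Schatten class.

The host crystal is a $\Z^d$-periodic solution $(\gamma_0,V_\per)$ of~\eqref{eq:SCF} with $\nu_{\rm nuc}=\nu_\per$, see~\cite{CLBL,CDL}. We put $H_0=-\frac12\Delta+V_\per-\epsilon_F$ and assume that the host is an insulator: for some $K,g>0$,
\begin{equation}\label{eq:gap}
\norm{V_\per-\epsilon_F}_{L^\infty}\le K,\qquad \dist(0,\sigma(H_0))\ge g .
\end{equation}
The defect is a real function $\chi\in L^2(\R^d)$, supported in $\Gamma$, with $\int\chi=1$. Its charge is thus $\lambda\neq0$, of either sign. We do not require $\chi\geq 0$.

It is convenient to allow all configurations $\omega\in[0,1]^{\Z^d}$. Let $\nu_\omega=\lambda\sum_k\omega_k\chi(\cdot-k)$. For a real potential $W$, let $\rho(W)$ be the density of $\one(H_0+W\le0)-\gamma_0$. In terms of $W=V-V_\per$, equation~\eqref{eq:SCF} reads
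\begin{equation}\label{eq:W}
(-\Delta+m^2)W=s_d\left(\rho(W)-\nu_\omega\right).
\end{equation}

\subsection{Sign and decay of the screened potential}

We set $b=\lceil1/m\rceil$ and call \emph{block} any set $\Lambda_b(k)$, $k\in\Z^d$. We denote by $\partial_a$ the derivative with respect to $\omega$ in the direction $a\in\ell^\infty(\Z^d)$.

\begin{theorem}[Response to the defects]\label{th:response}
There are positive constants $m_0$, $\delta_0$, $c$, $c_1$, $C$ and $\Theta$, depending only on $d$, $K$, $g$ and $\norm{\chi}_{L^2}$, with the following property. Let $0<m\le m_0$ and $0<|\lambda|\le cm^4$. For every $\omega\in[0,1]^{\Z^d}$, equation~\eqref{eq:W} has a unique solution $W_\omega$ with $\norm{W_\omega}_{L^\infty}\le\delta_0m^2$. The map $\omega\mapsto W_\omega$ commutes with the translations of $\Z^d$ and is $C^1$ from $\ell^\infty$ to $L^\infty$. Moreover:
\begin{enumerate}
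\item[(i)] with $\kappa=c_1m$, we have for all $a\in\ell^\infty(\Z^d)$ and $x\in\R^d$
\begin{equation}\label{eq:upper}
|\partial_aW_\omega(x)|\le C|\lambda|m^{-2}\sup_{k\in\Z^d}e^{-\kappa|x-k|}|a_k|;
\end{equation}
\item[(ii)] if $a$ is the indicator function of a block $\Lambda_b(k)$, then for all $x\in\R^d$
\begin{equation}\label{eq:lower}
-\lambda^{-1}\partial_aW_\omega(x)\ge c\,m^{-2}e^{-\Theta m|x-k|}.
\end{equation}
\end{enumerate}
\end{theorem}

The essential point is (ii). The solution constructed in~\cite[Theorem 2.1]{Lah} is of order $\lambda$ in $L^\infty$, so for small $\lambda$ it coincides with $W_\omega$. The mean-field Hamiltonian, shifted by the Fermi level, is
$$
H_\omega=H_0+W_\omega .
$$

\begin{remark}\rm
The smallness of $m$ is compatible with every Coulomb insulator. Suppose that the periodic problem with $m=0$ has a solution with a gap at $\epsilon_F$. By Lemma~\ref{lem:Pi} below, its linearization on periodic potentials of mean zero is $-\Delta$ plus a bounded non-negative operator, hence is invertible. The implicit function theorem gives nearby solutions for all small $m$, with the same $\nu_\per$. They satisfy~\eqref{eq:gap} with $K$ and $g$ independent of $m$.
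\end{remark}

\subsection{Localization in the band tails}

Let now the $\omega_k\in\{0,1\}$ be independent, with $\PP(\omega_k=1)=p$. For $t\in[0,1]$, let $H^{(t)}$ be the periodic operator $H_\omega$ associated with the constant configuration $\omega\equiv t$. Thus $H^{(0)}=H_0$, and $\overline H=H^{(p)}$ is the Hamiltonian of the averaged crystal.

\begin{theorem}[Localization]\label{th:loc}
Assume~\eqref{eq:gap} and $0<m\le m_0$. Let $p\in(0,1)$ and $E_*>0$. There exist $\alpha>0$ and $\lambda_0>0$ such that, for $0<|\lambda|\le\lambda_0$, the following holds in the set
$$
J=\left\{E\in[-K-1,E_*],\ \ \dist\big(E,\sigma(\overline H)\big)\ge|\lambda|^{1+\alpha}\right\}.
$$
\begin{enumerate}
\item[(i)] Almost surely, the spectrum of $H_\omega$ in $J$ is pure point, and every eigenfunction $\psi$ with eigenvalue in $J$ satisfies $\norm{\psi}_y\le C_\psi\exp(-|\lambda|^{3/2}|y|/3)$.
\item[(ii)] For every $N\ge0$,
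$$
\EE\left(\sup_{t\in\R}\norm{\,|x|^Ne^{-itH_\omega}\one_J(H_\omega)\one_\Gamma}_{\Sch_2}^2\right)<\infty .
$$
\end{enumerate}
\end{theorem}

The number $-K-1$ lies below the spectrum of $H_\omega$. The next statement shows that $J$ does contain spectrum, on both sides of every gap.

\begin{proposition}[Band tails]\label{prop:tails}
Assume~\eqref{eq:gap}, $0<m\le m_0$ and $p\in(0,1)$. Let $(E_-,E_+)$ be a gap of $\sigma(H_0)$, and let $(\overline E_-,\overline E_+)$ be the corresponding gap of $\sigma(\overline H)$. There is $c>0$ such that, for small $|\lambda|$, almost surely
$$
\big[\overline E_-,\overline E_-+c|\lambda|\big]\cup\big[\overline E_+-c|\lambda|,\overline E_+\big]\subset\sigma(H_\omega).
$$
The case $E_-=-\infty$ is allowed, and the first interval is then omitted.
\end{proposition}

From now on we take $\lambda>0$. For $\lambda<0$ the monotonicity in $\omega$ is reversed and nothing else changes.

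\section{Dielectric response for a large screening length}\label{sec:response}

In this section the constants depend only on $d$, $K$, $g$ and $\norm{\chi}_{L^2}$. We will use the Combes-Thomas estimate in the following form~\cite{GKdecay}. If $H=-\frac12\Delta+U$ with $U$ real and bounded, and if $z$ lies in a bounded set and $\dist(z,\sigma(H))\ge\delta$ with $0<\delta\le1$, then
\begin{equation}\label{eq:CT}
\norm{\one_{\Gamma+j}(z-H)^{-1}\one_{\Gamma+k}}\le C\delta^{-1}e^{-c\delta|j-k|}.
\end{equation}
Here $C,c>0$ depend only on $\norm{U}_{L^\infty}$ and on the bounded set.

\begin{lemma}[Polarizability]\label{lem:Pi}
The map $W\mapsto s_d\,\rho(W)$ is $C^1$ from $\{\norm{W}_{L^\infty}\le g/2\}$ to $L^\infty$. Its derivative is $-\Pi_W$, where $\Pi_W$ has a real symmetric kernel. For some $\kappa_0>0$,
\begin{equation}\label{eq:Pi}
\begin{aligned}
&\sup_x\int e^{\kappa_0|x-y|}|\Pi_W(x,y)|\,dy\le C,\\
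&\sup_x\int e^{\kappa_0|x-y|}|(\Pi_W-\Pi_{W'})(x,y)|\,dy\le C\norm{W-W'}_{L^\infty}.
\end{aligned}
\end{equation}
In addition, $\Pi_W1=0$, and $\Pi_0\ge0$ on $L^2(\R^d)$.
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the rectangle with vertices $\pm ig$ and $-K-g\pm ig$. It encloses the negative spectrum of $H_0+W$ and stays at distance at least $g/2$ from the spectrum. For $z\in\mathcal C$, let $R_z=(z-H_0-W)^{-1}$, and define $R_z'$ likewise with $W'$. By interior elliptic regularity and the embedding $H^2\subset L^\infty$, the bound~\eqref{eq:CT} also holds for the norm from $L^2$ to $L^\infty$. Since $R_z'-R_z=R_z'(W'-W)R_z$, we obtain for small $\kappa_0$, uniformly in $x$,
$$
\int e^{\kappa_0|x-y|}|R_z(x,y)|^2dy\le C,\qquad
\int e^{\kappa_0|x-y|}|(R'_z-R_z)(x,y)|^2dy\le C\norm{W'-W}^2_{L^\infty}.
$$
These kernels are symmetric, and Cauchy's formula gives
$$
\rho(W')(x)-\rho(W)(x)=\frac1{2i\pi}\oint_{\mathcal C}\int R'_z(x,y)(W'-W)(y)R_z(x,y)\,dy\,dz .
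$$
Differentiability and~\eqref{eq:Pi} follow from the Cauchy-Schwarz inequality, with
$$
\Pi_W(x,y)=-\frac{s_d}{2i\pi}\oint_{\mathcal C}R_z(x,y)^2\,dz .
$$
Adding a small constant to $W$ does not change $\rho(W)$, so $\Pi_W1=0$. Finally, the residue theorem gives, for real $f\in C_c^\infty$,
$$
\langle f,\Pi_0f\rangle=2s_d\int_0^\infty\norm{e^{-t|H_0|/2}(1-\gamma_0)f\gamma_0e^{-t|H_0|/2}}_{\Sch_2}^2dt\ge0 .\qedhere
$$
\end{proof}

The linearization of~\eqref{eq:W} is $A_W+m^2$, where
$$
A_W=-\Delta+\Pi_W .
$$
We first compare $A_0$ with a differential operator. For $h\in L^2_\unif$, let $\overline h$ be the function equal on each cell $\Gamma+k$ to the mean of $h$ over this cell. For $x\in\R^d$ and $\kappa>0$, let
$$
[h]_{x,\kappa}=\sup_{k\in\Z^d}e^{-\kappa|x-k|}\norm{h}_k .
$$

\begin{lemma}[Homogenization]\label{lem:hom}
There exist $c_1>0$ and a real symmetric matrix $\varepsilon$, with $1\le\varepsilon\le C$, such that the following holds for $0<M\le c_1$. Let $A_{\rm h}=-\nabla\cdot\varepsilon\nabla$, and let $G_M>0$ be the Green function of $A_{\rm h}+M^2$. For every $h\in L^2_\unif$, the equation $(A_0+M^2)u=h$ has a unique bounded solution, and
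\begin{align}
|u(x)-G_M*h(x)|+|u(x)-G_M*\overline h(x)|&\le CM^{-3/2}[h]_{x,c_1M},\label{eq:hom}\\
|u(x)|&\le CM^{-2}[h]_{x,c_1M}.\label{eq:resolvent}
\end{align}
\end{lemma}

\begin{proof}
\step{1}{Bloch fibers.} Let $A(\xi)=e^{-i\xi\cdot x}A_0e^{i\xi\cdot x}=(-i\nabla+\xi)^2+\Pi(\xi)$, acting on $L^2_\per$ with domain $H^2_\per$. By~\eqref{eq:Pi} and Schur's test, $\Pi(\xi)$ is bounded and analytic in a complex strip around $\R^d$. It is non-negative for real $\xi$. Let $P$ be the projector on the constants. Write $\xi=\xi'+i\zeta$, with $\xi'\in[-\pi,\pi]^d$ and $|\zeta|\le2c_1M$, and put $s=|\xi'|+M$. We claim that, for a suitable $\varepsilon$ and small $c_1$,
\begin{equation}\label{eq:fiber}
(A(\xi)+M^2)^{-1}=\frac{P}{\xi\cdot\varepsilon\xi+M^2}+O(s^{-1})
\end{equation}
in the norm of operators from $L^2_\per$ to $H^2_\per$.

Suppose first that $s$ is small. On the range of $1-P$ we have $A(0)\ge4\pi^2$. Hence the corresponding diagonal block of $A(\xi)+M^2$ has a bounded inverse from $L^2_\per$ to $H^2_\per$. The off-diagonal blocks come from $\Pi(\xi)$ only, and they are $O(|\xi|)$ because $\Pi_01=0$. The Schur complement formula gives
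$$
(A(\xi)+M^2)^{-1}=\frac{P}{\beta(\xi,M)}+O\left(1+\frac{|\xi|}{|\beta(\xi,M)|}\right),
$$
where the scalar $\beta$ satisfies $\beta(\xi,M)=\beta(\xi,0)+M^2+O(M^2|\xi|^2)$. The function $\beta(\cdot,0)$ is analytic and vanishes at $0$. For real $\xi$,
$$
\beta(\xi,0)=\min_{Pv=0}\langle1+v,A(\xi)(1+v)\rangle\ge\xi\cdot\xi .
$$
Therefore $\beta(\xi,M)=\xi\cdot\varepsilon\xi+M^2+O(s^3)$ with $1\le\varepsilon\le C$. For small $c_1$ we have ${\rm Re}(\xi\cdot\varepsilon\xi+M^2)\ge\xi'\cdot\xi'+M^2/2$, and~\eqref{eq:fiber} follows.

If $s$ is not small, then $|\xi'|\ge c$ and $A(\xi')\ge c^2$. The shift by $i\zeta$ is a small relatively bounded perturbation, and all the terms of~\eqref{eq:fiber} are $O(1)$.

The fibers of $(A_{\rm h}+M^2)^{-1}$ also satisfy~\eqref{eq:fiber}. So do those of $h\mapsto G_M*\overline h$, because the fibers of $h\mapsto\overline h$ are $P+O(s)$ on $L^2_\per$.

\step{2}{Pointwise bounds.} Let $T$ be the difference of two of these three operators, and set $j=1$; or let $T=(A_0+M^2)^{-1}$, and set $j=2$. The fibers of $e^{\zeta\cdot x}Te^{-\zeta\cdot x}$ are $T(\xi'+i\zeta)$, by analytic continuation from imaginary $\zeta$. They are $O(s^{-j})$ from $L^2_\per$ to $L^\infty$. The Bloch inversion formula and the Cauchy-Schwarz inequality give
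$$
\norm{e^{\zeta\cdot x}Te^{-\zeta\cdot x}}^2_{L^2\to L^\infty}\le C\int_{[-\pi,\pi]^d}s^{-2j}\,d\xi'\le CM^{d-2-j}.
$$
Taking for $\zeta$ the $2d$ coordinate vectors of length $2c_1M$, we find
$$
\int e^{4c_1M|x-y|}|T(x,y)|^2dy\le CM^{d-2-j}.
$$
Hence $|Th(x)|\le CM^{-1-j/2}[h]_{x,c_1M}$. This proves~\eqref{eq:hom} and~\eqref{eq:resolvent} for $h\in L^2$. Truncation extends both the solution and the bounds to $h\in L^2_\unif$.

For uniqueness, let $u$ be bounded with $(A_0+M^2)u=0$. Let $\theta\in C_c^\infty$ be equal to $1$ near $0$. The functions $h_n=(A_0+M^2)(\theta(\cdot/n)u)$ belong to $L^2$, are bounded in $L^2_\unif$ and tend to $0$ locally. Thus $[h_n]_{x,c_1M}\to0$, and $u=0$ by~\eqref{eq:resolvent}.
\end{proof}

By~\eqref{eq:Pi} and~\eqref{eq:resolvent}, the operator $(\Pi_0-\Pi_W)(A_0+m^2)^{-1}$ has norm at most $Cm^{-2}\norm{W}_{L^\infty}$ for each of the norms $[\,\cdot\,]_{x,c_1m}$, when $m$ is small. A Neumann series then shows the following. If $\norm{W}_{L^\infty}\le\delta_0m^2$ with $\delta_0$ small, the equation $(A_W+m^2)u=h$ has a unique bounded solution, and
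\begin{equation}\label{eq:resolventW}
\left|(A_W+m^2)^{-1}h(x)\right|\le Cm^{-2}[h]_{x,c_1m}.
\end{equation}

We now come to the main result of this section. The estimate~\eqref{eq:hom} does not give it directly, since its error term is not small compared with the solution at large distances.

\begin{proposition}[Maximum principle]\label{prop:max}
Let $f=\sum_{k\in\Lambda_b}\chi(\cdot-k)$. There exist $m_0,\delta_0,c,\Theta>0$ such that, if $m\le m_0$ and $\norm{W}_{L^\infty}\le\delta_0m^2$, then
$$
(A_W+m^2)^{-1}f(x)\ge c\,m^{-2}e^{-\Theta m|x|}\qquad\text{for all }x\in\R^d .
$$
\end{proposition}

\begin{proof}
Let $u=(A_W+m^2)^{-1}f$. For $\tau>0$, the function $u_\tau=u+\tau m^{-2}$ is bounded and continuous, and it solves $(A_W+m^2)u_\tau=f+\tau$. We say that a positive function $v$ is $\Theta$-regular if $v(x)\le e^\Theta v(y)$ whenever $|x-y|\le1/m$. In this case
\begin{equation}\label{eq:regular}
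v(y)\le e^{\Theta(1+m|x-y|)}v(x)\qquad\text{for all }x,y .
\end{equation}

\step{1}{Choice of the constants.} By scaling, there is $c_2>0$ such that $G_{2m}*\one_{Q_b}\ge c_2m^{-2}$ on $Q_b$. By Harnack's inequality~\cite[Theorem 8.20]{GT} and scaling, there is $\Theta_0$ such that every positive function $v\in H^2_{\rm loc}(\R^d)$ with
\begin{equation}\label{eq:harnack}
|A_{\rm h}v|\le(c_2^{-1}+6)\,m^2v
\end{equation}
is $\Theta_0$-regular. The numbers $c_2$ and $\Theta_0$ depend only on $d$ and on the bound for $\varepsilon$. We set $\Theta=\Theta_0+2$ and $M=\Theta_1m$, where $\Theta_1=2+2\Theta/c_1$. We take $m_0$ so small that $M\le c_1$ and $c_1M\le\kappa_0$.

\step{2}{A self-improving estimate.} We claim that, for $m_0$ and $\delta_0$ small, the property
\begin{equation}\label{eq:weak}
u_\tau\text{ is $2\Theta$-regular and }u_\tau(0)\ge\tfrac14c_2m^{-2}
\end{equation}
implies
\begin{equation}\label{eq:strong}
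u_\tau\text{ is $\Theta$-regular},\qquad u_\tau(0)\ge\tfrac12c_2m^{-2},\qquad u_\tau\ge\tfrac18\tau m^{-2}.
\end{equation}
Assume~\eqref{eq:weak}. We write the equation as
$$
(A_0+M^2)u_\tau=f+\tau+(M^2-m^2)u_\tau+(\Pi_0-\Pi_W)u_\tau .
$$
Since $\overline f=\one_{Q_b}$, we compare $u_\tau$ with the bounded positive function
$$
v=G_M*\left(\one_{Q_b}+\tau+(M^2-m^2)u_\tau\right).
$$
We have $c_1M\ge2\Theta m$. Hence~\eqref{eq:weak}, \eqref{eq:regular} and~\eqref{eq:Pi} give
\begin{gather*}
[u_\tau]_{x,c_1M}\le Cu_\tau(x),\qquad [f]_{x,c_1M}\le Ce^{-2\Theta m|x|}\le Cm^2u_\tau(x),\\
[(\Pi_0-\Pi_W)u_\tau]_{x,c_1M}\le C\delta_0m^2u_\tau(x).
\end{gather*}
The operators $(A_0+M^2)^{-1}$ and $G_M*$ agree on the constant $\tau$. We apply~\eqref{eq:hom} to $f$ and to $(M^2-m^2)u_\tau$, and~\eqref{eq:resolvent} to the last term. This yields
$$
|u_\tau-v|\le C(m^{1/2}+\delta_0)\,u_\tau,
$$
where $C$ depends on $\Theta_1$, but not on $m$, $\delta_0$ or $\tau$. We choose $m_0$ and $\delta_0$ so that $|u_\tau-v|\le v/(2\Theta_1^2)$. Then
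$$
(A_{\rm h}+m^2)v=\one_{Q_b}+\tau+(M^2-m^2)(u_\tau-v),
$$
and the last term is at most $m^2v/2$ in modulus. In particular $(A_{\rm h}+4m^2)v\ge\one_{Q_b}+\tau$. As $v$ is bounded, convolution with $G_{2m}$ gives
$$
v\ge c_2m^{-2}\one_{Q_b}+\tfrac14\tau m^{-2}.
$$
Therefore $\one_{Q_b}+\tau\le(c_2^{-1}+4)m^2v$, and~\eqref{eq:harnack} holds. So $v$ is $\Theta_0$-regular. Since $v/2\le u_\tau\le3v/2$, we obtain~\eqref{eq:strong}.

\step{3}{Continuity in $\tau$.} The set of $\tau>0$ for which~\eqref{eq:strong} holds contains all large $\tau$, because $u$ is bounded. It is closed in $(0,\infty)$. It is also open. Indeed,~\eqref{eq:strong} bounds $u_\tau$ away from zero, so~\eqref{eq:weak} holds for nearby values of $\tau$, and Step 2 applies to them. Hence~\eqref{eq:strong} holds for all $\tau>0$. By~\eqref{eq:regular}, $u_\tau(x)\ge\frac12c_2m^{-2}e^{-\Theta(1+m|x|)}$, and we let $\tau\to0$.
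\end{proof}

\section{Proofs of Theorem~\ref{th:response} and Proposition~\ref{prop:tails} (Screened potential and band tails)}\label{sec:ground}

\begin{proof}[Proof of Theorem~\ref{th:response}]
As in~\cite{Lah}, we invert the linear part of the equation. Let $\mathcal N(W)=s_d\,\rho(W)+\Pi_0W$. By Lemma~\ref{lem:hom}, equation~\eqref{eq:W} is equivalent to
\begin{equation}\label{eq:fixed}
W=(A_0+m^2)^{-1}\left(\mathcal N(W)-s_d\nu_\omega\right).
\end{equation}
We have $\mathcal N(0)=0$, and the derivative $\Pi_0-\Pi_W$ of $\mathcal N$ has norm at most $C\norm{W}_{L^\infty}$. By~\eqref{eq:resolvent}, the right-hand side of~\eqref{eq:fixed} is a contraction of the ball $\norm{W}_{L^\infty}\le\delta_0m^2$, provided that $\delta_0$ is small and $\lambda\le cm^4$. Its fixed point satisfies $\norm{W_\omega}_{L^\infty}\le C\lambda m^{-2}$. Covariance under translations follows from uniqueness. By the implicit function theorem, $W_\omega$ is $C^1$ in $\omega$, with
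$$
\partial_aW_\omega=-s_d\lambda\,(A_{W_\omega}+m^2)^{-1}\sum_ka_k\,\chi(\cdot-k).
$$
Now (i) follows from~\eqref{eq:resolventW}, and (ii) from Proposition~\ref{prop:max} and a translation.
\end{proof}

We decrease $m_0$, if necessary, so that $\Theta m_0\le1/4$. \emph{From now on the host, $m$, $\chi$, $p$ and $E_*$ are fixed. Constants may depend on them, but not on $\lambda$, which is always taken small enough.}

We record three consequences of the above. First, integrating~\eqref{eq:upper} along a segment gives
\begin{equation}\label{eq:local}
|W_\omega(x)-W_{\omega'}(x)|\le C\lambda\exp\big(-\kappa\,\dist(x,\{k,\ \omega_k\ne\omega'_k\})\big).
\end{equation}
Second, let $u=s_d(A_0+m^2)^{-1}\chi$ and $u_k=u(\cdot-k)$. Then~\eqref{eq:fixed} gives, uniformly in $\omega$,
\begin{equation}\label{eq:linear}
\Big\|W_\omega+\lambda\sum_k\omega_ku_k\Big\|_{L^\infty}\le C\lambda^2,\qquad |u(x)|\le Ce^{-\kappa|x|}.
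\end{equation}
Third, if $a$ is the indicator function of a disjoint union of blocks, then $\partial_aW_\omega$ is the sum of the contributions of the blocks, by~\eqref{eq:upper}. The bound~\eqref{eq:lower} therefore holds for $a$, with $k$ the center of any one of these blocks.

We will also use Thomas' theorem~\cite[Theorem XIII.100]{RS}: the periodic operator $H_0$ has no eigenvalue. In particular each of its bands has positive length.

\begin{proof}[Proof of Proposition~\ref{prop:tails}]
Tiling $\Z^d$ by blocks, we find $\frac{d}{dt}H^{(t)}\le-c\lambda$. Thus, with a smaller $c$,
$$
\overline H+c\lambda\le H^{(0)}\le\overline H+C\lambda,\qquad \overline H-C\lambda\le H^{(1)}\le\overline H-c\lambda .
$$
The same inequalities hold between the Bloch eigenvalues. For small $\lambda$, the band of $H^{(0)}$ which ends at $E_-$ therefore contains $[\overline E_-,\overline E_-+c\lambda]$. Likewise, the first band of $H^{(1)}$ above the gap contains $[\overline E_+-c\lambda,\overline E_+]$.

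Almost surely, there are arbitrarily large cubes on which $\omega\equiv0$, and others on which $\omega\equiv1$. We translate compactly supported Weyl sequences of $H^{(0)}$ and $H^{(1)}$ into these cubes and use~\eqref{eq:local}. This shows that $\sigma(H^{(0)})\cup\sigma(H^{(1)})\subset\sigma(H_\omega)$.
\end{proof}

\section{The initial length scale}\label{sec:initial}

\subsection{Good sites and stable blocks}

We set
\begin{gather*}
L_0=\lceil\lambda^{-10^5}\rceil,\qquad L_{k+1}=\lfloor L_k^{3/2}\rfloor,\qquad q_k=100\,(5/4)^k,\\
\mu=\lambda^{3/2},\qquad\mu_k=(1+2^{-k})\mu .
\end{gather*}
Note that $\log L_k\ge(7/5)^k\log L_0$.

Fix $E\in J$. A site $x\in\Z^d$ is \emph{$k$-good} for $\omega\in[0,1]^{\Z^d}$ if
\begin{equation}\label{eq:good}
\norm{\psi}_x\le e^{-\mu_kL_k}\max_{y\in\Lambda_{L_k}(x)}\norm{\psi}_y
\end{equation}
for every solution $\psi\in H^2(Q_{L_k}(x))$ of $H_{\omega'}\psi=E'\psi$ in this cube, whenever
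$$
\omega'\in[0,1]^{\Z^d},\qquad\omega'=\omega\ \text{ on }\Lambda_{2L_k}(x),\qquad|E'-E|\le e^{-L_k}.
$$
Otherwise $x$ is \emph{$k$-bad}. This property depends only on the restriction of $\omega$ to $\Lambda_{2L_k}(x)$. Sites at distance greater than $4L_k$ are therefore good or bad independently. Iterating~\eqref{eq:good}, we see that if all the sites of $\Lambda_r(y)$ are $k$-good, then
\begin{equation}\label{eq:iterate}
\norm{\psi}_y\le e^{-\mu_kr}\max_{y'\in\Lambda_{r+L_k}(y)}\norm{\psi}_{y'}
\end{equation}
for every solution in the corresponding cube, with $\omega'$ and $E'$ admissible for these sites.

A block $B$ is \emph{$k$-stable} for $\omega$ if every site $y$ with $\Lambda_{2L_k}(y)\cap B\ne\emptyset$ is $k$-good for every configuration in $[0,1]^{\Z^d}$ which coincides with $\omega$ outside $B$. This depends only on the coordinates of $\omega$ which are outside $B$ and within distance $4L_k$ of $B$.

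The aim of this section and the next is the following estimate.

\begin{proposition}[Fixed energy estimate]\label{prop:MSA}
For small $\lambda$, all $E\in J$ and all $k\ge0$,
$$
P_k:=\PP(0\text{ is $k$-bad})\le L_k^{-q_k}.
$$
\end{proposition}

We will often cut off solutions. For an integer $r\geq1$, let $\theta$ be a smooth function with uniformly bounded derivatives, equal to $1$ on $Q_r(z)$ and compactly supported in $Q_{r+1}(z)$. Suppose that $H_{\omega'}\psi=E'\psi$ in $Q_{r+2}(z)$, with $E'$ in a bounded set. Then $(H_{\omega'}-E')(\theta\psi)=-\frac12[\Delta,\theta]\psi$ vanishes on $Q_r(z)$, and the interior gradient estimate gives
\begin{equation}\label{eq:cutoff}
\norm{(H_{\omega'}-E')(\theta\psi)}_{L^2}\le Cr^d\max_{r\le|y-z|\le r+2}\norm{\psi}_y .
\end{equation}

\subsection{The first step}

Let $n_0$ be the density of states of $H_0$. We recall why it is H\"older continuous.

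\begin{lemma}\label{lem:Holder}
There is $\alpha\in(0,1/8]$ such that $n_0([E-\delta,E+\delta])\le C\delta^{8\alpha}$ for all $E\le E_*$ and $0<\delta\le1$.
\end{lemma}

\begin{proof}
By compactness, it suffices to work near a point $(\xi_0,E_0)$ such that $E_0$ is an eigenvalue of the Bloch fiber $H_0(\xi_0)$. Let $F(\xi,E)$ be the product of the factors $E_j(\xi)-E$ over the Bloch eigenvalues with $E_j(\xi_0)=E_0$. This function is real analytic near $(\xi_0,E_0)$. By Thomas' theorem, $F(\cdot,E_0)$ does not vanish identically. Hence some directional derivative in $\xi$, of order $r\ge1$, is bounded away from zero near $(\xi_0,E_0)$. The one-dimensional sublevel set estimate and Fubini's theorem show that $\{\xi,\ |F(\xi,E)|\le C\delta\}$ has measure $O(\delta^{1/r})$, uniformly in $E$. This set contains all the nearby $\xi$ for which $H_0(\xi)$ has an eigenvalue in $[E-\delta,E+\delta]$.
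\end{proof}

This fixes the exponent $\alpha$ of Theorem~\ref{th:loc}.

\begin{lemma}[Initial estimate]\label{lem:initial}
For small $\lambda$ and all $E\in J$, we have $P_0\le L_0^{-100}$, and any given block is $0$-stable with probability at least $3/4$.
\end{lemma}

\begin{proof}
Let $\ell=L_0$, $\eta=\lambda^{1+\alpha}$, $\delta=\lambda^{1/2}$, and
$$
P=\one\left(|\overline H-E|\le\delta\right),\qquad X_\omega=\sum_{k\in\Lambda_{2\ell}}(\omega_k-p)u_k .
$$

\step{1}{Concentration.} The Bloch eigenvalues of $\overline H$ and $H_0$ differ by $O(\lambda)$. By Lemma~\ref{lem:Holder}, the trace of $P$ per unit cell is at most $C\lambda^{4\alpha}$. By~\eqref{eq:linear}, $\tr(P|u_k|P)\le C\lambda^{4\alpha}$. The operators $T_k=Pu_kP$ thus satisfy
$$
\norm{T_k}_{\Sch_1}\le C\lambda^{4\alpha},\qquad\sum_kT_k^2\le C\lambda^{4\alpha}\sum_kP|u_k|P\le C\lambda^{4\alpha}.
$$
The non-commutative Khintchine inequality~\cite{LP} states that, for finitely many self-adjoint $T_k\in\Sch_{2n}$ and independent uniform signs $\epsilon_k$,
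$$
\EE\Big\|\sum_k\epsilon_kT_k\Big\|_{\Sch_{2n}}^{2n}\le C_n\tr\Big(\sum_kT_k^2\Big)^n .
$$
After symmetrization, it gives $\EE\norm{PX_\omega P}^{2n}\le C_n\ell^d\lambda^{4n\alpha}$. We fix $n$ large and use Markov's inequality. For small $\lambda$, we find that
\begin{equation}\label{eq:PXP}
\norm{PX_\omega P}\le\lambda^{3\alpha/2}
\end{equation}
outside an event of probability at most $C_n\ell^d\lambda^{n\alpha}\le\ell^{-100}$.

\step{2}{Decay.} Assume~\eqref{eq:PXP}. Let $\omega'\in[0,1]^{\Z^d}$ coincide with $\omega$ on $\Lambda_{2\ell}$, except possibly on one block. Then $\norm{PX_{\omega'}P}\le2\lambda^{3\alpha/2}$. By~\eqref{eq:linear}, the operator $H_{\omega'}$ coincides on $Q_\ell$ with a Schr\"odinger operator on $\R^d$ of the form
$$
\widetilde H=\overline H-\lambda X_{\omega'}+Y,\qquad\norm{Y}_{L^\infty}\le C\lambda^2 .
$$
Let $|E'-E|\le\eta/2$ and $D=|\overline H-E'|^{-1/2}$. Then $\norm{DP}\le(2/\eta)^{1/2}$ and $\norm{D(1-P)}\le(2/\delta)^{1/2}$. Since $\norm{X_{\omega'}}_{L^\infty}\le C$, we get
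$$
\norm{D(\widetilde H-\overline H)D}\le C\left(\frac{\lambda^{1+3\alpha/2}}{\eta}+\frac{\lambda}{\sqrt{\eta\delta}}+\frac\lambda\delta+\frac{\lambda^2}{\eta}\right)<1 .
$$
So $\widetilde H$ has no spectrum in $[E-\eta/2,E+\eta/2]$.

Now let $|E'-E|\le e^{-\ell}$ and $H_{\omega'}\psi=E'\psi$ in $Q_\ell$. We use~\eqref{eq:cutoff} with $r=\ell-2$, and~\eqref{eq:CT} for $\widetilde H$. This gives
$$
\norm{\psi}_0\le C\eta^{-1}\ell^{2d}e^{-c\eta\ell}\max_{y\in\Lambda_\ell}\norm{\psi}_y\le e^{-2\mu\ell}\max_{y\in\Lambda_\ell}\norm{\psi}_y .
$$
Hence the site $0$ is $0$-good for $\omega$, and it remains so after any modification of $\omega$ on one block. This proves the bound on $P_0$. A union bound over the $O(\ell^d)$ sites near a block proves the second assertion.
\end{proof}

\section{Proof of Proposition~\ref{prop:MSA} (Multiscale analysis)}\label{sec:MSA}

Boundary conditions could create eigenvalues in the gaps. We avoid this by periodizing the configuration. For an integer $R$, let $\omega^{z,R}$ be the $(2R+1)\Z^d$-periodic configuration which coincides with $\omega$ on $\Lambda_R(z)$. Let $H^{z,R}$ be the operator $H_{\omega^{z,R}}$ on the torus $\R^d/(2R+1)\Z^d$. It has at most $CR^d$ eigenvalues below $E_*+1$. If $\omega'=\omega$ on $\Lambda_R(z)$ and $r\le R/2$, then~\eqref{eq:cutoff} and~\eqref{eq:local} give
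\begin{equation}\label{eq:torus}
\norm{(H^{z,R}-E')(\theta\psi)}_{L^2}\le Ce^{-\kappa R/3}\norm{\theta\psi}_{L^2}+CR^d\max_{r\le|y-z|\le r+2}\norm{\psi}_y .
\end{equation}

In this section $E\in J$ is fixed, and we write
$$
\ell=L_k,\qquad L=L_{k+1},\qquad R=\lfloor\ell^{5/4}\rfloor .
$$
We will use repeatedly that $\mu\le\kappa/2$ and that $\mu\ell^{1/8}$ is as large as we wish.

\begin{lemma}[From one scale to the next]\label{lem:step}
Let $\omega\in[0,1]^{\Z^d}$. The site $x$ is $(k+1)$-good in each of the following cases.
\begin{enumerate}
\item[(a)] All the sites of $\Lambda_L(x)$ are $k$-good.
\item[(b)] There is $z\in\Lambda_L(x)$ such that all the sites of $\Lambda_L(x)\setminus\Lambda_{4\ell}(z)$ are $k$-good and $\dist(E,\sigma(H^{z,R}))>e^{-\mu R/10}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega'$, $E'$ and $\psi\neq0$ be as in the definition of a $(k+1)$-good site. Then $\omega'$ and $E'$ are admissible at scale $k$ for all the sites of $\Lambda_L(x)$. Case (a) follows from~\eqref{eq:iterate} with $r=L-\ell$.

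In case (b), we first show that, if $\Lambda_R(z)\subset\Lambda_L(x)$, then
\begin{equation}\label{eq:core}
\max_{y\in\Lambda_{4\ell}(z)}\norm{\psi}_y\le\frac12\max_{y\in\Lambda_R(z)}\norm{\psi}_y .
\end{equation}
Take $r=\lfloor R/2\rfloor$ in~\eqref{eq:torus}. For $r\le|y-z|\le r+2$, all the sites of $\Lambda_{R/3}(y)$ are $k$-good. By~\eqref{eq:iterate},
$$
\left(e^{-\mu R/10}-e^{-L}-Ce^{-\kappa R/3}\right)\norm{\theta\psi}_{L^2}\le CR^de^{-\mu R/3}\max_{y\in\Lambda_R(z)}\norm{\psi}_y,
$$
which implies~\eqref{eq:core}.

Let $F$ be the continuous function on $[0,\infty)$ with $F(0)=0$, with slope $0$ on the interval $[|z-x|-R,|z-x|+R]$, and with slope $1$ elsewhere. Put $\mu'=\mu_k-1/\ell$ and $w(y)=e^{-\mu'F(|y-x|)}$. This weight is constant on $\Lambda_R(z)$. Let $S>0$ be the maximum of $w(y)\norm{\psi}_y$ over $\Lambda_L(x)$, attained at a site $y$.

Suppose that $|y-x|\le L-2R$. If $y$ is $k$-good, then~\eqref{eq:good} gives $S\le S/e$. Otherwise $y\in\Lambda_{4\ell}(z)$, and~\eqref{eq:core} gives $S\le S/2$. Both are impossible. Hence $F(|y-x|)\ge L-4R$, and
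$$
\norm{\psi}_x\le S\le e^{-\mu'(L-4R)}\max_{y'\in\Lambda_L(x)}\norm{\psi}_{y'}.
$$
Finally $\mu'(L-4R)\ge\mu_{k+1}L$, by the choice of the scales.
\end{proof}

\begin{lemma}[Stable blocks]\label{lem:stable}
If $P_j\le L_j^{-100}$ for all $j<k$, then any given block is $k$-stable with probability at least $1/2$.
\end{lemma}

\begin{proof}
Suppose that $B$ is $j$-stable and that all the sites within distance $3L_{j+1}$ of $B$ are $j$-good. These sites remain $j$-good when $\omega$ is modified on $B$. Indeed, either they are covered by the stability of $B$, or their goodness does not depend on the values in $B$. By Lemma~\ref{lem:step}(a), $B$ is then $(j+1)$-stable. With Lemma~\ref{lem:initial}, the probability that $B$ is not $k$-stable is at most $\frac14+C\sum_jL_{j+1}^dL_j^{-100}\le\frac12$.
\end{proof}

The next lemma is the place where the maximum principle is used.

\begin{lemma}[Wegner estimate]\label{lem:Wegner}
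Assume that $P_j\le L_j^{-100}$ for all $j<k$. Let $\mathcal W$ be the event that all the sites of $\Lambda_R\setminus\Lambda_{4\ell}$ are $k$-good for $\omega^{0,R}$, and that $\dist(E,\sigma(H^{0,R}))\le e^{-\mu R/10}$. Then
$$
\PP(\mathcal W)\le\ell^{\,4-250(7/5)^k}.
$$
\end{lemma}

\begin{proof}
\step{1}{Free blocks.} Let $r_i=\ell^{9/8}(4/\mu)^{i-1}$, and let $n$ be the largest integer such that $r_{n+1}\le R/5$. Since $4/\mu\le\lambda^{-2}$,
\begin{equation}\label{eq:n}
5000\,(7/5)^k\le\frac{\log\ell}{20\log(1/\lambda)}\le n\le\log\ell .
\end{equation}
For $1\le i\le n$, consider the blocks centered at the points $(s,0,\dots,0)$ with $s\in20\ell\Z\cap[r_i,2r_i]$. Call such a block \emph{free} if it is $k$-stable and $\omega$ is constant on it. Let $S_i$ be the set of the free blocks obtained for the index $i$, and let $S=\bigcup_iS_i$.

The neighborhoods of radius $4\ell$ of these blocks are disjoint. Hence the blocks are free independently, each with probability at least $c>0$, by Lemma~\ref{lem:stable}. Outside an event of probability at most $n\exp(-c\ell^{1/8})$, we thus have
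\begin{equation}\label{eq:many}
\#S_i\ge c\,\ell^{1/8}\qquad\text{for }1\le i\le n .
\end{equation}

We condition on $S$ and on the values of $\omega$ outside the free blocks, and we assume~\eqref{eq:many}. Stability does not depend on the values inside any of the blocks considered. The values $t_B\in\{0,1\}$ of $\omega$ on the blocks $B\in S$ are therefore independent Bernoulli variables. Their parameter $p'\in(0,1)$ depends only on $p$, $b$ and $d$.

We let $t=(t_B)$ vary in $[0,1]^S$, and denote by $\omega(t)$ the corresponding periodized configuration. A cube $\Lambda_{2\ell}(y)$ meets at most one periodic copy of one free block. If it does, $y$ is $k$-good for all $t$. If it does not, the goodness of $y$ does not depend on $t$. So either $\mathcal W$ has conditional probability zero, or all the sites of $\Lambda_R\setminus\Lambda_{4\ell}$ are $k$-good for $\omega(t)$, for every $t\in[0,1]^S$. We assume the latter.

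\step{2}{Motion of the eigenvalues.} Let $e_1(t)\le e_2(t)\le\cdots$ be the eigenvalues of $H_{\omega(t)}$ on the torus. They are Lipschitz along segments. At almost every point of a segment, the derivative of $e_j$ is $\int|\psi|^2\dot W$, where $\psi$ is a normalized eigenfunction and $\dot W$ is the derivative of the potential.

Suppose that $|e_j(t)-E|\le e^{-\ell}$. We apply~\eqref{eq:good} and~\eqref{eq:iterate} to the periodic extension of $\psi$. The maximum of $\norm{\psi}_y$ cannot be attained at a good site, so
$$
\max_{y\in\Lambda_{4\ell}}\norm{\psi}_y^2\ge(2R+1)^{-d},\qquad\norm{\psi}_y\le e^{-\mu(|y|-5\ell)}\quad\text{for }y\in\Lambda_R .
$$
By~\eqref{eq:lower}, the derivative of the potential with respect to $t_B$ is negative everywhere. For $B\in S_i$, the first bound on $\psi$ then gives
\begin{equation}\label{eq:move}
-\partial_{t_B}e_j\ge c\lambda R^{-d}e^{-\Theta m(2r_i+5\ell)}\ge e^{-r_i},
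\end{equation}
where we used $\Theta m\le1/4$.

Next, consider a direction $\dot t$ supported on $S_i\cup\dots\cup S_n$, with entries at most $1$ in modulus. We split the torus into the regions $|x|\le r_i/2$ and $|x|>r_i/2$. By~\eqref{eq:upper} and the second bound on $\psi$,
\begin{equation}\label{eq:stay}
|\partial_{\dot t}\,e_j|\le Ce^{-\kappa r_i/3}+CR^de^{-2\mu(r_i/2-6\ell)}\le e^{-\mu r_i/2}.
\end{equation}

Call $j$ \emph{relevant} if $|e_j(t)-E|\le e^{-\mu R/10}$ for some $t\in[0,1]^S$. There are at most $CR^d$ relevant indices. We have $e^{-\mu R/10}+e^{-\mu r_1/2}<e^{-\ell}$. By~\eqref{eq:stay} with $i=1$ and continuity, a relevant eigenvalue stays within $e^{-\ell}$ of $E$ on the whole of $[0,1]^S$. Hence~\eqref{eq:move} and~\eqref{eq:stay} hold for it everywhere.

\step{3}{Sperner's lemma.} Fix a relevant $j$. For $t\in\{0,1\}^S$, let $t^{(i)}$ be obtained by setting to zero the coordinates in $S_{i+1}\cup\dots\cup S_n$. Note that $e^{-\mu r_{i+1}/2}=e^{-2r_i}$ and $e^{-\mu R/10}\le e^{-2r_n}$. By~\eqref{eq:stay}, the inequality $|e_j(t)-E|\le e^{-\mu R/10}$ implies
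\begin{equation}\label{eq:stage}
|e_j(t^{(i)})-E|\le2e^{-2r_i}\qquad\text{for }1\le i\le n .
\end{equation}
Fix the coordinates in $S_1,\dots,S_{i-1}$. The elements of $\{0,1\}^{S_i}$ which satisfy the $i$-th condition form an antichain $\mathcal A$. Indeed, by~\eqref{eq:move}, two distinct comparable elements give eigenvalues which differ by at least $e^{-r_i}>4e^{-2r_i}$.

Let $N=\#S_i$, and let $\#t$ be the number of coordinates of $t$ equal to $1$. Lubell's form of Sperner's lemma~\cite{Lub} states that $\sum_{t\in\mathcal A}\binom N{\#t}^{-1}\le1$. The probability of $\mathcal A$ is therefore at most
$$
\max_{0\le l\le N}\binom Nl\,p'^{\,l}(1-p')^{N-l}\le\frac C{\sqrt N}\le\ell^{-1/20}.
$$
Conditioning successively on $S_1,S_2,\dots$, we find that~\eqref{eq:stage} has probability at most $\ell^{-n/20}$. Summing over the relevant indices,
$$
\PP(\mathcal W)\le CR^d\ell^{-n/20}+n\exp(-c\ell^{1/8}).
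$$
The lemma follows from~\eqref{eq:n}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:MSA}]
The case $k=0$ is Lemma~\ref{lem:initial}. Assume the bound up to $k$, and suppose that the site $0$ is $(k+1)$-bad. By Lemma~\ref{lem:step}, there is a $k$-bad site $z\in\Lambda_L$ for which one of the following occurs:
\begin{itemize}
\item a site of $\Lambda_L\setminus\Lambda_{4\ell}(z)$ is $k$-bad for $\omega$;
\item a site of $\Lambda_R(z)\setminus\Lambda_{4\ell}(z)$ is $k$-bad for $\omega^{z,R}$;
\item the translate by $z$ of the event $\mathcal W$ holds.
\end{itemize}
On any cube of radius $2\ell$, the configuration $\omega^{z,R}$ has the same law as $\omega$. In the first two cases, the two bad sites depend on disjoint sets of variables. Therefore
$$
P_{k+1}\le2(2L+1)^{2d}P_k^2+(2L+1)^d\,\PP(\mathcal W)\le L^{7-4q_k/3}+\ell^{\,9-250(7/5)^k}.
$$
Since $q_k\ge100$ and $L\le\ell^{3/2}$, each term is at most $\frac12L^{-5q_k/4}$.
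\end{proof}

\section{Proof of Theorem~\ref{th:loc} (Localization)}\label{sec:loc}

It remains to treat all the energies simultaneously. In this section $\ell=L_k$ and $D=\ell^4$.

\begin{lemma}[Elimination of the energy]\label{lem:energy}
For every $k$, the following holds outside an event of probability at most $\ell^{-q_k/2}$. Let $E\in J$, and let $\psi\in H^2_{\rm loc}(\R^d)$ be a solution of $H_\omega\psi=E\psi$ such that
\begin{equation}\label{eq:weight}
\norm{\psi}_0>e^{-\ell}\max_{y\in\Lambda_D}\norm{\psi}_y .
\end{equation}
Then
\begin{equation}\label{eq:decay}
\norm{\psi}_y\le e^{-\mu|y|/2}\max_{y'\in\Lambda_{2|y|}}\norm{\psi}_{y'}\qquad\text{whenever }6D\le|y|\le D^2/2 .
\end{equation}
\end{lemma}

\begin{proof}
\step{1}{The energy is close to the spectrum of $H^{0,D}$.} Choose an $e^{-\ell}$-dense subset of $J$ with at most $Ce^\ell$ points. We exclude the event that, for one of these energies, $\Lambda_D$ contains $\ell$ sites which are $k$-bad and at mutual distances greater than $4\ell$. By independence, this event has probability at most
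$$
Ce^\ell\left((2D+1)^d\ell^{-q_k}\right)^\ell\le\ell^{-q_k}.
$$

Let $E$ and $\psi$ be as in the statement, and take a point of the subset within $e^{-\ell}$ of $E$. At this energy, the $k$-bad sites of $\Lambda_D$ are covered by fewer than $\ell$ cubes of radius $4\ell$. Each cube meets at most one of the shells
$$
\left\{y,\ \big||y|-4j\ell^2\big|\le\ell^2\right\},\qquad1\le j\le\ell .
$$
So one of these shells contains only good sites. We apply~\eqref{eq:torus} with $R=D$ and $r=4j\ell^2$, and we bound the last term by~\eqref{eq:iterate} and~\eqref{eq:weight}. Since $\norm{\theta\psi}_{L^2}\ge\norm{\psi}_0$, we get
$$
\dist(E,\sigma(H^{0,D}))\le Ce^{-\kappa D/3}+CD^de^{\ell-\mu\ell^2/2}\le\tfrac12e^{-\ell}.
$$

\step{2}{All distant sites are good.} For each eigenvalue of $H^{0,D}$ below $E_*+1$, choose a nearest point of $J$. This gives at most $CD^d$ energies, which depend only on the restriction of $\omega$ to $\Lambda_D$. By Step 1, one of them is within $e^{-\ell}$ of $E$. Conditionally on this restriction, Proposition~\ref{prop:MSA} applies at these energies to every site with $|y|\ge3D$. Outside an event of probability at most $CD^{3d}\ell^{-q_k}$, all the sites with $3D\le|y|\le D^2$ are therefore $k$-good at all these energies. Now~\eqref{eq:decay} follows from~\eqref{eq:iterate} with $r=|y|/2$.

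The total excluded probability is at most $\ell^{37-q_k}\le\ell^{-q_k/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:loc}]
As $k$ varies, the intervals $[6D,D^2/2]$ cover a half-line.

\step{1}{Proof of (i).} By the Borel-Cantelli lemma, almost surely the conclusion of Lemma~\ref{lem:energy} holds around every site $x\in\Z^d$, for all $k$ large enough depending on $x$. Let $\psi\neq0$ be a polynomially bounded solution of $H_\omega\psi=E\psi$ with $E\in J$. Choose $x$ with $\norm{\psi}_x>0$. Then~\eqref{eq:weight}, centered at $x$, holds for all large $k$. By~\eqref{eq:decay}, $\norm{\psi}_y\le C_\psi e^{-\mu|y|/3}$ for all $y$.

For a Schr\"odinger operator with bounded potential, almost every energy with respect to the spectral measure admits a nonzero polynomially bounded solution~\cite[Section C.5]{Sim}. Hence the spectral measure in $J$ is carried by the eigenvalues, which form a countable set. This proves (i).

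\step{2}{Proof of (ii).} Let $(\psi_n)$ be an orthonormal basis of the range of $\one_J(H_\omega)$ made of eigenfunctions. Since $\one_J(H_\omega)\le e^{E_*-H_\omega}$, the heat kernel bound gives $\sum_n\norm{\psi_n}_y^2\le C$ for all $y$. Let
$$
\mathcal Q(y)=\sum_n\norm{\psi_n}_0\norm{\psi_n}_y\le C .
$$
For large $|y|$, choose $k$ such that $6D\le|y|\le D^2/2$. Outside the exceptional event of Lemma~\ref{lem:energy}, each $\psi_n$ either violates~\eqref{eq:weight} or satisfies~\eqref{eq:decay}. In both cases
$$
\norm{\psi_n}_0\norm{\psi_n}_y\le e^{-\ell}\sum_{y'\in\Lambda_{D^2}}\norm{\psi_n}_{y'}^2 .
$$
Summing over $n$, we obtain $\mathcal Q(y)\le CD^{2d}e^{-\ell}$ outside this event. Moreover, for all $t$,
$$
\norm{\one_{\Gamma+y}e^{-itH_\omega}\one_J(H_\omega)\one_\Gamma}^2_{\Sch_2}\le\mathcal Q(y)^2\le C\mathcal Q(y).
$$
The expectation of the supremum over $t$ of the left-hand side is thus at most $C(D^{2d}e^{-\ell}+\ell^{-q_k/2})$. Since $|y|\le\ell^8$ and $q_k\to\infty$, this decays faster than any power of $|y|$. Multiplying by $(1+|y|)^{2N}$ and summing over $y$ proves (ii).
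\end{proof}

\end{document}
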